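\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{\sc Theorem}
\newtheorem{proposition}{\sc Proposition}
\newtheorem*{lemma}{\sc Lemma}
\newtheorem*{corollary}{\sc Corollary}
\theoremstyle{remark}
\newtheorem{remark}{\it Remark}
\newtheorem{notation}{\it Notation}
\newtheorem{definition}{\sc Definition}
\def\C{\mathbb{C}}\def\R{\mathbb{R}}\def\Z{\mathbb{Z}}
\def\DD{\mathcal{D}}\def\HH{\mathcal{H}}\def\OO{\mathcal{O}}
\def\VV{\mathcal{V}}\def\UU{\mathcal{U}}\def\EE{\mathcal{E}}
\def\g{\mathfrak{g}}\def\p{\mathfrak{p}}
\def\QM{\widetilde{M}_*}\def\db{\bar\partial}

\title{Ramanujan equations without poles for cocompact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We prove that the quasimodular forms of any cocompact Fuchsian group lie in
a finitely generated ring of holomorphic functions on the upper half plane
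which is closed under differentiation. The least transcendence degree of
such a ring is $4$. We then consider irreducible lattices acting on
Hermitian symmetric domains of dimension at least $2$, allowing as
generators the components of all vector-valued automorphic forms. Such a
ring can exist only for a compact quotient of the ball. For a compact
arithmetic ball quotient, a ring of unipotent type exists if and only if the
virtual first Betti number is positive.
\end{abstract}
\maketitle

\section{Introduction}

Ramanujan's differential equations say that $\C[E_2,E_4,E_6]$, the ring of
quasimodular forms of Kaneko and Zagier \cite{KZ}, is closed under
differentiation. Every Fuchsian lattice with a cusp has a similar system
(see \cite{Z,BN}). Ouled Azaiez \cite{OA} proved that for a cocompact group
there is no quasimodular analogue of $E_2$, and that the ring $\QM$ of
quasimodular forms is not finitely generated. He recovered a finite system
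by allowing poles. In several variables one has a finitely generated
differential field \cite{BZ} and differential equations on moduli spaces
\cite{Fo}, but natural rings of Hilbert and Siegel modular forms are not
finitely generated \cite{P,vdG}.

We ask for which groups the automorphic forms satisfy a finite polynomial
system $\partial_iy_a=P_{ia}(y_1,\dots,y_N)$ in which \emph{every $y_a$ is
holomorphic on the whole domain}. Our principal results are the following.
\begin{itemize}
\item Every cocompact Fuchsian group has such a system of transcendence
degree $4$. It has none of degree $3$, whatever holomorphic functions are
used (Theorem \ref{fuchs}).
\item In dimension at least $2$, let the $y_a$ be components of automorphic
forms with values in arbitrary finite-dimensional representations. Then the
domain must be a ball and the group must be cocompact (Theorem \ref{nogo}).
This excludes the Hilbert, Siegel and Picard modular groups. Thus cusps
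help in dimension one and are an obstruction in higher dimension.
\item A compact ball quotient has a system of unipotent type exactly when,
on a finite cover, its K\"ahler class is a sum of cup products of classes of
degree one. For arithmetic groups this means that the virtual first Betti
number is positive (Theorem \ref{char}). This gives examples in every
dimension.
\end{itemize}

The second section contains the definitions. The third constructs the
systems, from a holomorphic substitute for $E_2$ which is a form of second
order. The fourth shows that a holomorphic function algebraic over $\QM$ is
integral over it, which gives the lower bound. The fifth extends the
$\mathrm{sl}_2$ argument of \cite{OA}, and the last two sections apply this
extension in higher dimension.

\section{General properties of $\Gamma$-finite functions}

Let $\DD\subset\C^n$ be a Hermitian symmetric domain, in its Harish-Chandra
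realization or a Cayley transform of it, such as the upper half plane $\HH$.
Let $G$ be the identity component of its automorphism group and
$\Gamma\subset G$ an irreducible lattice. We put $X=\Gamma\backslash\DD$ and
write $\omega$ for the Bergman K\"ahler form.

The complexification $G_\C$ acts birationally on $\C^n$. It contains the
translations $t_z$ and the homotheties, and $\Gamma$ is Zariski dense in it
by Borel's theorem. Its Lie algebra is
$\g=\p^+\oplus\mathfrak k\oplus\p^-$, where the summands consist of constant,
linear and quadratic vector fields, and $\mathfrak k=[\p^+,\p^-]$. We write
$J_g$ for the Jacobian determinant of $g$, and
$\partial_i=\partial/\partial z_i$.

\begin{definition}
An automorphic form of exponent $k\in\Z$, with values in a
finite-dimensional representation $\rho$ of $\Gamma$, is a holomorphic map
$F$ on $\DD$ such that $J_\gamma(z)^kF(\gamma z)=\rho(\gamma)F(z)$. A
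component of such a form is called \emph{$\Gamma$-finite}. A function is
\emph{of unipotent type} if, for a subgroup of finite index, it is a
component of a form with values in $V\otimes W$, where $V$ is a rational
representation of $G_\C$ and $W$ is a unipotent representation.
\end{definition}

When no representation is mentioned, $\rho$ is trivial, and we require
holomorphy at the cusps if $n=1$. For $n=1$, exponent $k$ means weight $2k$.
The notion of $\Gamma$-finite function does not change on passing to a
subgroup of finite index.

\begin{notation}
We denote by $\VV_k$ the space of components of forms of exponent $k$. It
consists of the $f\in\OO(\DD)$ for which the translates of
$f\,(dz_1\wedge\dots\wedge dz_n)^k$ span a finite-dimensional space.
\end{notation}

\begin{proposition}\label{finite}
We have $\VV_k\VV_l\subset\VV_{k+l}$, $\partial_i\VV_k\subset\VV_k$ and
$\VV_k\subset\VV_{k-1}$. Thus the $\Gamma$-finite functions form a ring
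$\VV=\bigcup\VV_k$ stable under the $\partial_i$.
\end{proposition}
\begin{proof}
The product and the Lie derivative along $\g$ are $\Gamma$-equivariant.
This gives the first two inclusions. The exterior product of vector fields
is an equivariant map $\Lambda^n\g\to\VV_{-1}$, which sends
$\partial_1\wedge\dots\wedge\partial_n$ to the function $1$. This gives the
third.
\end{proof}

\begin{definition}
A \emph{differential ring} is a $\C$-subalgebra of $\OO(\DD)$ stable under
the $\partial_i$. Its \emph{order} is its transcendence degree over $\C$. A
\emph{Ramanujan ring} for $\Gamma$ is a finitely generated differential ring
of $\Gamma$-finite functions which contains the automorphic forms of all
exponents $k\ge0$. It is of unipotent type if it has generators of that
type.
\end{definition}

\section{Embedding in finitely generated rings without poles}

In this section $\DD$ is the unit ball or $\HH$, and $\Gamma$ is cocompact
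and torsion free.

\begin{definition}
The group $\Gamma$ is \emph{decomposable} if $[\omega]\in H^2(X,\C)$ is a
sum of cup products of elements of $H^1(X,\C)$.
\end{definition}

Put $p=1-|z|^2$, or $p=\operatorname{Im}z$ for $\HH$. Each
$\gamma\in\Gamma$ is a projective map $z\mapsto(Az+b)/\ell_\gamma(z)$, with
$\ell_\gamma$ affine and $p\circ\gamma=p/|\ell_\gamma|^2$. Let
$\mu_\gamma=d\ell_\gamma/\ell_\gamma$ and $\theta_0=-\partial\log p$. Then
$\gamma^*\theta_0=\theta_0+\mu_\gamma$, and $\db\theta_0$ is a nonzero
constant multiple of $\omega$. By Hodge theory, $\Gamma$ is decomposable
exactly when
\begin{equation}\label{cup}
\db\theta_0=\db\beta-\sum_{j=1}^m\bar\eta_j\wedge\nu_j
\end{equation}
for some holomorphic $1$-forms $\eta_j,\nu_j$ and some smooth $(1,0)$-form
$\beta$ on $X$.

\begin{theorem}\label{exist}
If \eqref{cup} holds, then $\Gamma$ has a Ramanujan ring of unipotent type
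and of order at most $\dim G+m=n^2+2n+m$.
\end{theorem}

\begin{proof}
\emph{The substitute for $E_2$.} Let $u_j$ be an antiholomorphic primitive
of $\bar\eta_j$ on $\DD$. The periods $\chi_j(\gamma)=u_j\circ\gamma-u_j$
define a homomorphism $\chi:\Gamma\to\C^m$. By \eqref{cup}, the form
$\phi=\theta_0-\beta+\sum u_j\nu_j$ is holomorphic on $\DD$. It satisfies
\begin{equation}\label{phi}
\gamma^*\phi=\phi+\mu_\gamma+\sum_j\chi_j(\gamma)\nu_j .
\end{equation}
For $s\in\C^m$ put $\phi_s=\phi-\sum s_j\nu_j$. Then
$\gamma^*\phi_{s+\chi(\gamma)}=\phi_s+\mu_\gamma$.

Let $T_r$ be the space of families $\alpha_s$ of holomorphic covariant
$r$-tensors on $\DD$ which are polynomial of degree at most $r$ in $s$ and
satisfy $\gamma^*\alpha_{s+\chi(\gamma)}=\alpha_s$. Let $R\subset\OO(\DD)$ be
spanned by the components of the tensors $\alpha_0$, for $\alpha\in T_r$ and
$r\ge0$. It is a ring, since $T_r\otimes T_{r'}$ maps to $T_{r+r'}$. It
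contains the automorphic forms of exponent $k\ge0$, which give elements of
$T_{nk}$. Write $\phi=\sum\phi_idz_i$. We show that
$\widetilde R=R[\phi_1,\dots,\phi_n]$ has the required properties.

\emph{Stability under differentiation.} For a holomorphic $1$-form $\psi$,
define a connection by
$\nabla^\psi_{\partial_i}\partial_j=\psi_i\partial_j+\psi_j\partial_i$. Fix
$\gamma$ and write $\mu=\mu_\gamma$. Since $\ell_\gamma$ and
$\ell_\gamma\gamma$ are affine,
\[
\partial_i\mu_j=-\mu_i\mu_j,\qquad
\partial_i\partial_j\gamma=-\mu_i\partial_j\gamma-\mu_j\partial_i\gamma .
\]
The second identity gives $\gamma^*\nabla^\psi=\nabla^{\gamma^*\psi-\mu}$.
Hence $\gamma^*\nabla^{\phi_{s+\chi(\gamma)}}=\nabla^{\phi_s}$. As $\phi_s$
is affine in $s$, the rule $(\nabla\alpha)_s=\nabla^{\phi_s}\alpha_s$ maps
$T_r$ to $T_{r+1}$.

Next put $\Phi_s=\nabla^0\phi_s-\phi_s\otimes\phi_s$. With $\psi=\phi_s$,
the components of $\gamma^*\Phi_{s+\chi(\gamma)}$ are
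\[
\partial_i(\psi_j+\mu_j)+\mu_i(\psi_j+\mu_j)+\mu_j(\psi_i+\mu_i)
-(\psi_i+\mu_i)(\psi_j+\mu_j).
\]
By the first identity this equals $\partial_i\psi_j-\psi_i\psi_j$, so
$\Phi\in T_2$. At $s=0$ we obtain
\begin{equation}\label{system}
\begin{aligned}
\partial_i\phi_j&=\phi_i\phi_j+\Phi_{ij},\\
\partial_i\alpha_{j_1\dots j_r}&=(\nabla\alpha)_{ij_1\dots j_r}
+r\phi_i\alpha_{j_1\dots j_r}
+\sum_{l=1}^r\phi_{j_l}\,\alpha_{j_1\dots j_{l-1}\,i\,j_{l+1}\dots j_r}.
\end{aligned}
\end{equation}
Thus $\widetilde R$ is a differential ring.

\emph{Finite generation.} Let $E$ be the flat bundle on $X$ of affine
functions of $s$. It has rank $m+1$ and is an extension of trivial bundles.
The cotangent bundle $\Omega$ of $X$ is ample, because $X$ has negative
bisectional curvature. An extension of ample bundles is ample, so
$\Omega^{\oplus n}\otimes E$ is ample. By the Segre embedding, $\OO(1,1)$ is
ample on $\mathbb P(\Omega^{\oplus n})\times_X\mathbb P(E)$. Its section ring
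\[
S=\bigoplus_{r\ge0}H^0\bigl(X,\operatorname{Sym}^r(\Omega^{\oplus n})
\otimes\operatorname{Sym}^rE\bigr)
\]
is therefore a finitely generated domain, of dimension $n^2+n+m$.

An element of $S_r$ is a $\Gamma$-invariant holomorphic function of a point
$z$, of $n$ tangent vectors $w_1,\dots,w_n$ at $z$, and of $s$. It is
homogeneous of degree $r$ in $w$ and has degree at most $r$ in $s$. By
polarization, $S_r$ is spanned by the functions
$\alpha_s(w_{j_1},\dots,w_{j_r})$ with $\alpha\in T_r$. So evaluation at
$w_i=\partial_i$, $s=0$ maps $S$ onto $R$. Hence $\widetilde R$ is finitely
generated, of order at most $n^2+2n+m$.

\emph{Unipotent type.} Contracting $\alpha\in T_r$ with elements of $\g$
gives a form of exponent $0$ with values in $(\g^*)^{\otimes r}\otimes W$,
where $W$ is the unipotent representation on polynomials in $s$ of degree at
most $r$. Its components include those of $\alpha_0$. For $\xi\in\g$ we have
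\[
(\operatorname{div}\xi)\circ\gamma=\operatorname{div}(\gamma^*\xi)
+(\gamma^*\xi)\log J_\gamma,\qquad d\log J_\gamma=-(n+1)\mu_\gamma .
\]
Hence $\xi\mapsto\phi_s(\xi)+\operatorname{div}\xi/(n+1)$ is a form of
exponent $0$ with values in $\g^*\otimes W$, with $r=1$. Taking
$\xi=\partial_i$ and $s=0$ gives $\phi_i$.
\end{proof}

\begin{remark}
The law \eqref{phi} combines that of $E_2$ with that of a second order
modular form \cite{CDO}. For $n=1$, solutions of it are classical: one comes
from the logarithmic derivative of Fay's differential $\sigma$ \cite{Fa}.
The passage from $R$ to $R[\phi]$ is Zagier's \cite{Z}, and is also used in
\cite{OA}. What we add is the bound on the degree in $s$ by the weight. It
is preserved by $\nabla$, and it defines the section ring of an ample
bundle.
\end{remark}

\section{The minimal order for a cocompact Fuchsian group}

In this section $\Gamma\subset\mathrm{PSL}(2,\R)$ is discrete and cocompact,
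and we identify it with its preimage in $\mathrm{SL}(2,\R)$. A quasimodular
form of weight $k$ is a holomorphic function on $\HH$ such that
\[
F(\gamma\tau)=\sum_{j=0}^{r}F_j(\tau)\,c^j(c\tau+d)^{k-j},\qquad
\gamma=\begin{pmatrix}*&*\\c&d\end{pmatrix}\in\Gamma,
\]
with $F_j$ holomorphic. The least possible $r$ is its depth. We use the
following facts from \cite[Section 3 and Theorem 4]{OA}. There is no nonzero
form of negative weight, the forms of weight $0$ are constant, and a form of
weight $k>0$ has depth less than $k/2$. If $f\ne0$ is modular of weight
$k>0$, then $f^{(j)}$ has weight $k+2j$ and depth $j$.

\begin{theorem}\label{integral}
A holomorphic function on $\HH$ which is algebraic over $\QM$ is integral
over $\QM$.
\end{theorem}

\begin{proof}
The group $\Gamma$ acts on row vectors $v=(v_1,v_2)$. By Hedlund's theorem
\cite{H}, every orbit in $\R^2\setminus0$ is dense. Put $o=(0,1)$ and
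$\lambda=v_1\tau+v_2$. For $F$ of weight $k$ let
$F^\sharp(\tau,v)=\sum F_j(\tau)v_1^j\lambda^{k-j}$, a homogeneous polynomial
of degree $k$ in $v$. We have $F(\gamma\tau)=F^\sharp(\tau,o\gamma)$. By
density, $\sharp$ extends to an injective homomorphism
$\QM\to\OO(\HH)[v_1,v_2]$, and
\begin{equation}\label{inv}
F^\sharp(\gamma\tau,v)=F^\sharp(\tau,v\gamma).
\end{equation}
By density again, $F^\sharp(\cdot,v)\not\equiv0$ whenever $F\ne0$ and
$v\in\R^2\setminus0$.

Let $h\in\OO(\HH)$ be a root of $P\in\QM[T]$, irreducible over the field of
fractions. Let $a$ be the leading coefficient of $P$, and let $b\neq0$ be
the product of $a$ and the discriminant. For $v\in\R^2\setminus0$, let $Z(v)$
be the set of roots of $P^\sharp(\cdot,v;T)$ in $\OO(\HH)$. Then $h\in Z(o)$
and $Z(v\gamma)=Z(v)\circ\gamma$.

\emph{The sets $Z(v)$ vary continuously.} Let $v^{(i)}\to v$. Every compact
set in $\HH$ is enclosed by a circle on which $b^\sharp(\cdot,v)$ has no
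zero. For large $i$, the elements of $Z(v^{(i)})$ are uniformly bounded on
this circle, and hence inside it. They also stay separated on it. Along a
subsequence they therefore converge to distinct elements of $Z(v)$. Taking
the $v^{(i)}$ in the orbit of any $v'$ gives $|Z(v)|\ge|Z(v')|$. So $|Z(v)|$
is constant, and $Z(v)$ is continuous in $v$.

Let $e(\tau,v)$ be a coefficient of the monic polynomial
$\prod_{g\in Z(v)}(T-g(\tau))$. It is continuous, holomorphic in $\tau$, and
satisfies \eqref{inv}. It suffices to prove that $e(\cdot,o)\in\QM$.

\emph{Analyticity and growth.} Let $C\subset\HH$ be a circle and
$U\subset\C^2\setminus0$ a convex open set meeting $\R^2$, such that
$b^\sharp$ has no zero on $C\times U$. The roots of $P^\sharp$ form a
covering of $C\times U$. For one real $v\in U$, the elements of $Z(v)$
determine single-valued sheets of this covering, holomorphic in $v$. By
continuity, these sheets give $Z(v)$ for every real $v\in U$. Cauchy's
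formula along $C$ then extends $e$ holomorphically to the product of the
interior of $C$ with $U$. Taking for $U$ a small ball shows that $e$ is real
analytic.

Given a real direction, we can also choose $C$ so that the top homogeneous
part of $b^\sharp$ in that direction has no zero on $C$. We then take for
$U$ the distant part of a narrow open cone in $\C^2$ around that direction.
On $C\times U$ the function $|a^\sharp|$ is bounded below, so the roots have
polynomial growth. By compactness and Cauchy's estimates, there is an
integer $N$ such that each $v$-derivative of $e$ is $O(|v|^N)$ as
$v\to\infty$ in $\R^2$, locally uniformly in $\tau$.

\emph{A differential equation for $e$.} Put
$\delta=\partial/\partial v_1-\tau\,\partial/\partial v_2$. Since
$(1,-\gamma\tau)\gamma=(c\tau+d)^{-1}(1,-\tau)$, equation \eqref{inv} gives
\[
(\delta^re)(\gamma\tau,v)=(c\tau+d)^{-r}(\delta^re)(\tau,v\gamma).
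\]
Take $v=o$, $r>N$, and $\tau$ in a compact fundamental set. Both $|o\gamma|$
and $|c\tau+d|$ are comparable to $(\operatorname{Im}\gamma\tau)^{-1/2}$. So
the holomorphic function $(\delta^re)(z,o)$ tends uniformly to $0$ as
$\operatorname{Im}z\to0$. It vanishes by the reflection principle. The same
formula and density now give $\delta^re=0$ everywhere.

\emph{Conclusion.} The pair $(\tau,\lambda)$ identifies
$\HH\times(\R^2\setminus0)$ with $\HH\times\C^*$. In these coordinates
$\delta=(\bar\tau-\tau)\,\partial/\partial\bar\lambda$. As $\delta v_1=1$, we
have
\[
e=\sum_{j<r}v_1^je_j,\qquad
e_j=\sum_{i\ge0}\frac{(-v_1)^i\,\delta^{i+j}e}{i!\,j!},\qquad\delta e_j=0 .
\]
Each $e_j$ is also holomorphic in $\tau$ for fixed $v$, so it is holomorphic
in $(\tau,\lambda)$. It has polynomial growth as $\lambda\to\infty$. Laurent
expansion in $\lambda$ gives
\[
e=\sum_{k\le N'}e^{(k)},\qquad
e^{(k)}=\sum_{j<r}F_{k,j}(\tau)\,v_1^j\lambda^{k-j},
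\]
for some $N'$. Replacing $v$ by $tv$ with $t>0$ shows that each $e^{(k)}$
satisfies \eqref{inv}. Thus $e^{(k)}(\cdot,o)$ is quasimodular of weight
$k$. It vanishes for $k<0$, so $e(\cdot,o)\in\QM$.
\end{proof}

\begin{theorem}\label{fuchs}
Let $\Gamma\subset\mathrm{PSL}(2,\R)$ be discrete and cocompact.

{\rm(i)} There are holomorphic functions $\phi,y_1,\dots,y_N$ on $\HH$,
positive even integers $k_a$ and polynomials $P_a$ such that
\[
\phi'=\phi^2+P_0(y),\qquad y_a'=k_a\,\phi\,y_a+P_a(y)\quad(1\le a\le N),
\]
and $\C[\phi,y_1,\dots,y_N]$ is a Ramanujan ring of order $4$ containing
$\QM$.

{\rm(ii)} Every finitely generated differential ring on $\HH$ which contains
a nonzero modular form of positive weight has order at least $4$.
\end{theorem}

\begin{proof}
We begin with (ii). Let $A$ be such a ring and $f\in A$ the modular form, of
weight $k$. The modular function $(kff''-(k+1)f'^2)^k/f^{2k+4}$ has a pole
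at each zero of $f$, so it is not constant. By comparison of weights and
depths, this function, $f$ and $f'/f$ are algebraically independent.

Suppose that $A$ has order at most $3$. Then it is algebraic over
$\C[f,f',f'']\subset\QM$. By Theorem \ref{integral}, its generators are
integral over a finitely generated subring $B\subset\QM$. The ring $B[A]$ is
a finite $B$-module, and so is its submodule $B[A]\cap\QM$. Hence all the
$f^{(j)}$ lie in a ring generated by finitely many quasimodular forms of
positive weight. In such a ring the ratio of depth to weight is bounded by a
constant less than $1/2$. For $f^{(j)}$ this ratio is $j/(k+2j)$, which tends
to $1/2$. This contradiction proves (ii).

For (i), Selberg's lemma allows us to assume that $\Gamma$ is torsion free.
Then $X$ has genus at least $2$, and $H^2(X,\C)$ is spanned by
$\bar\eta\wedge\eta$ for any nonzero holomorphic $1$-form $\eta$. So
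\eqref{cup} holds with $m=1$. Theorem \ref{exist} gives a Ramanujan ring
$R[\phi]$, whose order is $4$ by (ii). It contains $\QM$, which is spanned
by the modular forms and their derivatives \cite[Theorems 2 and 4]{OA}. Take
for the $y_a$ the images of homogeneous generators of $S$. The equations are
then \eqref{system}.
\end{proof}

\begin{remark}
Since the order is $4$, the map from the polynomial ring $S[\phi]$ to
$R[\phi]$ is an isomorphism. So $R[\phi]$ is graded by weight, with $\phi$ of
weight $2$ and $S_r$ of weight $2r$, and the system is homogeneous. If
$\Gamma$ is torsion free of genus $g$, the filtration of
$\operatorname{Sym}^rE$ gives $\dim S_r=(r+1)(2r-1)(g-1)$ for $r\ge2$. The part
of $R[\phi]$ of weight $k$ thus has dimension $O(k^3)$, against $O(k^2)$ for
the meromorphic ring of \cite{OA}.
\end{remark}

\section{The $\g$-module structure of Ramanujan rings}

In this section we assume that $X$ is compact or that $\DD$ has rank at
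least $2$. In the second case $\Gamma$ is arithmetic \cite{Ma}. After passing
to a subgroup of finite index, we take $\Gamma$ torsion free, and neat if it
is arithmetic.

\begin{notation}
Let $Q=K_\C\exp\p^-$ be the stabilizer of $0$ in $G_\C$. Put
\[
\mathcal B=\{g\in G_\C:g(0)\in\DD\}=\{t_zq:z\in\DD,\ q\in Q\}.
\]
We denote by $\UU$ the ring of holomorphic functions on $\mathcal B$ whose
right $Q$-translates span a finite-dimensional rational representation and
whose left $\Gamma$-translates span a finite-dimensional unipotent
representation.
\end{notation}

The algebra $\g$ acts on $\UU$ by left-invariant vector fields. Right
translation by homotheties defines a grading $\UU=\bigoplus\UU_d$, in which
$\p^\pm$ has degree $\pm1$. For $n=1$, the ring $\UU^\Gamma$ is $\QM$ with
its usual $\mathrm{sl}_2$-action.

\begin{proposition}\label{theta}
Suppose that a differential ring contains a nonzero automorphic form of
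positive exponent, and is generated by finitely many components of forms
with values in $V\otimes W$. Here $V$ is a rational representation of $G_\C$
and $W$ is a unipotent representation of $\Gamma$. Then there is a smooth
$(1,0)$-form $\theta$ on $\DD$ such that:
\begin{enumerate}
\item $\db\theta$ is the K\"ahler form $\omega_1$ of an irreducible factor
of $\DD$;
\item the $\Gamma$-translates of $\theta$ span a finite-dimensional
unipotent representation.
\end{enumerate}
If $W$ is trivial, $\theta$ can be chosen $\Gamma$-invariant.
\end{proposition}

The proof needs two lemmas.

\begin{lemma}
We have $\UU_d=0$ for $d<0$, and $\UU_0^\Gamma=\C$.
\end{lemma}
\begin{proof}
The action of $\p^-$ is locally nilpotent and lowers the degree, and a
nonzero unipotent representation has a nonzero invariant vector. So it
suffices to show that an element $F\in\UU_d^\Gamma$ with $d\le0$ and
$\p^-F=0$ is constant.

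Such an $F$ is a component of a holomorphic section $s$ on $X$ of the
automorphic bundle attached to a representation of $K_\C$ of degree $d$. For
the invariant metric, the mean curvature of this bundle is the scalar
$\kappa d$, where $\kappa>0$ depends only on $\DD$. Bochner's formula gives
\[
\Delta\log(1+|s|^2)\ \ge\ \frac{|\nabla s|^2}{(1+|s|^2)^2}
-\frac{\kappa d\,|s|^2}{1+|s|^2}\ \ge\ 0 .
\]
If $X$ is compact, $\log(1+|s|^2)$ is therefore constant. Otherwise, by
Koecher's principle (see \cite[\S4.2]{L}), $s$ extends to the canonical
extension of the bundle on a toroidal compactification. There its norm has
logarithmic growth and the volume form has Poincar\'e growth \cite{Mu}. So
$\log(1+|s|^2)$ is square integrable. A nonnegative square integrable
subharmonic function on a complete manifold is constant \cite{Y}.

In both cases $\nabla s=0$. The group $G$ is generated by transvections,
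which act by parallel transport. Hence the holomorphic function $F$ is left
$G$-invariant, and so it is constant.
\end{proof}

\begin{lemma}
The homomorphism $\iota:\C[z]\otimes\UU\to\OO(\DD)$ which sends $P\otimes F$
to $P(z)F(t_z)$ is injective. Its image contains the components of the forms
with values in $V\otimes W$. If $W$ is trivial, these come from
$\C[z]\otimes\UU^\Gamma$.
\end{lemma}
\begin{proof}
Suppose that $\sum P_a(z)F_a(t_z)=0$. We may assume that
$F_a(\gamma g)=\sum_b\rho_{ab}(\gamma)F_b(g)$ with $\rho$ unipotent. Fix
$z\in\DD$. At the point $\gamma z$ the relation reads
\[
\sum_{a,b}P_a(\gamma z)\,\rho_{ab}(\gamma)\,
F_b(\gamma^{-1}t_{\gamma z})=0 .
\]
Since $\gamma^{-1}t_{\gamma z}\in t_zQ$, the left side is a rational
function of $(\gamma,\rho(\gamma))$. A semisimple group and a unipotent group
have no nontrivial common quotient, so the Zariski closure of these pairs
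contains $G_\C\times\{1\}$. We may therefore substitute the pair
$(t_wq^{-1}t_z^{-1},1)$. This gives $\sum P_a(w)F_a(t_zq)=0$ for all
$w\in\C^n$ and $q\in Q$, which proves injectivity.

If $F$ is a form of exponent $k$ with values in $V\otimes W$, then
\[
\widehat F(g)=J_g(0)^k\,(g^{-1}\otimes1)\,F(g(0))
\]
has its components in $\UU$, and in $\UU^\Gamma$ if $W$ is trivial. Finally
$F(z)=(t_z\otimes1)\widehat F(t_z)$, and $t_z$ acts on $V$ by a polynomial
matrix.
\end{proof}

\begin{proof}[Proof of Proposition \ref{theta}]
Write each generator as $\iota(\sum z^\nu\otimes F_\nu)$, and let
$A'\subset\UU$ be generated by all the coefficients $F_\nu$. The derivation
$\partial_i$ corresponds under $\iota$ to $\partial_i\otimes1+1\otimes D_i$,
where the $D_i$ form a basis of $\p^+$. The derivatives of the generators are
polynomials in the generators. Since $\iota$ is injective, comparing
coefficients gives $\p^+A'\subset A'$.

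Let $A$ be generated by the $\Gamma\times Q$-translates of $A'$. It is
finitely generated and graded. We have $\g A'\subset A$, and $Q$ normalizes
$\g$, so $A$ is stable under $\g$. An automorphic form $f$ of exponent $k$
equals $\iota(1\otimes\widehat f)$ with $\widehat f$ of degree $nk$. Hence the
ideal $I=\bigoplus_{d>0}A_d$ is nonzero.

We claim that $\p^-A_1\ne0$. Otherwise $\p^+$ and $\p^-$ map $A$ into $I$.
They then act $A_0$-linearly on $I/I^2$, which is a nonzero finite
$A_0$-module. Its fibre at a maximal ideal in its support is a nonzero
finite-dimensional space, graded in positive degrees. The degree operator on
it is a sum of commutators, since $\mathfrak k=[\p^+,\p^-]$. Its trace is
thus both zero and positive, which is absurd.

The $\Gamma\times K_\C$-equivariant map
$A_1\to\operatorname{Hom}(\p^-,A_0)$ therefore has nonzero image. By
unipotence the image contains a nonzero $\Gamma$-invariant element, which
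lies in $(\p^-)^*$ by the first lemma. The summands of $\p^-$ attached to the
irreducible factors of $\DD$ are simple and pairwise non-isomorphic
$K_\C$-modules. So the image contains the dual of one of them, say $\p_1^-$.
As $K_\C$ is reductive, we obtain a $K_\C$-equivariant map
$F:\mathcal B\to\p_1^-$ with components in $A_1$, whose derivative along
$\xi\in\p^-$ is the constant $\xi_1$, the projection of $\xi$ to $\p^-_1$.

After a Cayley transform we may assume that $\DD$ is bounded and
$G\subset\mathcal B$. The Killing form identifies $\p^-$ with the cotangent
space at $0$. Then $F|_G$ is a smooth $(1,0)$-form $\theta$ on $\DD$, and
$\db\theta$ is given by the derivatives of $F$ along $\p^-$. So $\db\theta$
is a nonzero constant multiple of $\omega_1$, and we rescale. If $W$ is
trivial, then $A\subset\UU^\Gamma$ and $\theta$ is invariant.
\end{proof}

\section{The obstructions from rank and from cusps}

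\begin{theorem}\label{nogo}
Let $n\ge2$. If $\Gamma$ has a Ramanujan ring, then $\DD$ is a ball,
$\Gamma$ is cocompact, and $H^1(\Gamma,\rho)\ne0$ for some
finite-dimensional representation $\rho$.
\end{theorem}

We first prepare the case of a ball quotient with a cusp. A projective
change of coordinates turns the ball into
\[
\{(u,v)\in\C\times\C^{n-1}:\operatorname{Im}u>|v|^2\},
\]
in such a way that $\Gamma$ contains a lattice $\Lambda$ of the Heisenberg
group
\[
(u,v)\mapsto\bigl(u+2i\langle v,\lambda\rangle+i|\lambda|^2+t,\
v+\lambda\bigr),\qquad\lambda\in\C^{n-1},\ t\in\R .
\]
Here $\langle v,\lambda\rangle=\sum v_j\bar\lambda_j$. We scale the
coordinates so that $\Lambda$ contains $u\mapsto u+1$. Put $q=e^{2\pi iu}$ and
$D=\partial/\partial v_1$. Let $\EE$ be the ring of exponential polynomials in
$v$.

\begin{lemma}
Let $\vartheta\ne0$ be an entire function of $v$ and let $m\in\Z$. Suppose
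that the $\Lambda$-translates of $\vartheta q^m$ span a finite-dimensional
space. Then $m\ge0$. If $m=0$, then $\vartheta\in\EE$. If $m>0$, the
functions $D^j\vartheta$, $j\ge0$, are linearly independent over $\EE$.
\end{lemma}
\begin{proof}
Put $c=2\pi m$. Up to a constant of modulus one, $\Lambda$ acts on the
coefficient of $q^m$ by
\[
T_\lambda\vartheta(v)=e^{-c(2\langle v,\lambda\rangle+|\lambda|^2)}\,
\vartheta(v+\lambda).
\]
On a suitable lattice $L\subset\C^{n-1}$ of full real rank, the $T_\lambda$
form a representation, in which $\vartheta$ generates a finite-dimensional
space. So $T_\lambda\vartheta(v)$ is a finite sum of terms
$\chi(\lambda)P(\lambda,\bar\lambda,v)$, with $\chi:L\to\C^*$ a character and
$P$ polynomial in $(\lambda,\bar\lambda)$ and entire in $v$.

If $m<0$, it follows that
$|\vartheta(v+\lambda)|\le Ce^{C|\lambda|+c|\lambda|^2}$ for bounded $v$. Then
$\vartheta$ tends to $0$ at infinity, which is impossible. If $m=0$, then
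$\vartheta$ is a component of a holomorphic section of a flat bundle on the
compact torus $\C^{n-1}/L$. These sections form a finite-dimensional space
stable under differentiation, so $\vartheta\in\EE$.

Let $m>0$, and suppose that $\sum_{j\le J}a_jD^j\vartheta=0$ with $a_j\in\EE$
and $a_J\ne0$. Applying $T_\lambda$ gives
\[
\sum_{j\le J}a_j(v+\lambda)\,(D+2c\bar\lambda_1)^j\,
T_\lambda\vartheta(v)=0\qquad(\lambda\in L).
\]
Shrink $L$ so that the characters which occur generate a torsion-free group.
The functions $\chi(\lambda)\lambda^\alpha\bar\lambda^\beta$ on $L$ are
linearly independent. So this is an identity in the group ring of that group
over $\OO(\C^{n-1})[\lambda,\bar\lambda]$, which is a domain. Each
$a_j(v+\lambda)$ has degree $0$ in $\bar\lambda$. Hence the term $j=J$ has
larger degree in $\bar\lambda$ than all the others, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nogo}]
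Let $A$ be a Ramanujan ring.

\emph{Suppose that $\DD$ is a ball and $\Gamma$ is not cocompact.} In the
coordinates $(u,v)$, the generators of $A$ are products of nonzero rational
functions and $\Gamma$-finite functions $h_1,\dots,h_N$. So the ring
$\C(u,v)[h_1,\dots,h_N]$ is stable under $D$. The elements of $\Lambda$ have
Jacobian $1$, so the $\Lambda$-translates of the $h_a$ span a
finite-dimensional space. A subgroup of finite index in $\Lambda$ is
triangular on this space, and its commutators act unipotently. After
rescaling, we may therefore assume that $u\mapsto u+1$ acts unipotently.

There are then unique expansions $h_a=\sum_{m\in\Z}h_{a,m}(u,v)q^m$, where
the $h_{a,m}$ are polynomials of bounded degree in $u$, entire in $v$. The
group $\Lambda$ respects these expansions. The lemma applies to the leading
coefficient in $u$ of each nonzero $h_{a,m}$, so $h_{a,m}=0$ for $m<0$. By
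descending induction on the power of $u$, the lattice translates of each
coefficient of $h_{a,0}$ span a finite-dimensional space. Thus
$h_{a,0}\in\EE[u]$.

Some positive power of $q$ must occur. Otherwise every automorphic form
would be rational and periodic in $u$, hence a $\Lambda$-invariant entire
function of $v$, hence constant. Let $m>0$ be least such that some $h_{a,m}$
is nonzero, and fix such an $a$. For each $j$, the product of $D^jh_a$ with
some nonzero element of $\C[u,v]$ lies in $\C[u,v][h_1,\dots,h_N]$. Comparing
coefficients of $q^m$, we find that all the $D^jh_{a,m}$ lie in the span of
$h_{1,m},\dots,h_{N,m}$ over the fraction field of $\EE[u]$. They are
therefore linearly dependent over $\EE[u]$. Taking leading coefficients in
$u$ contradicts the lemma.

\emph{The remaining cases.} Now $X$ is compact or $\DD$ has rank at least
$2$. In rank at least $2$, Margulis proved that $H^1(\Gamma,\rho)=0$ for every
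finite-dimensional $\rho$ \cite[Chapter IX]{Ma}. It thus suffices to derive a
contradiction from this vanishing.

The vanishing means that all finite-dimensional representations of $\Gamma$
are semisimple. So the pro-algebraic completion of $\Gamma$ is
pro-reductive, and so is the kernel $H$ of its surjection onto $G_\C$. The
group $H$ acts on each $\VV_k$ and acts trivially on $\g$. The three
equivariant maps in the proof of Proposition \ref{finite} show that these
actions define an action on the ring $\VV$ which commutes with the
$\partial_i$.

The $H$-translates of $A$ generate a finitely generated differential ring,
on which $H$ acts through a reductive algebraic group. By Hilbert's theorem
the ring of invariants is finitely generated. It is a differential ring, it
contains the automorphic forms, and its elements are components of forms
with values in rational representations of $G_\C$. After passing to a
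subgroup of finite index, Proposition \ref{theta} gives a $(1,0)$-form
$\theta$ on $X$ with $\db\theta=\omega_1$.

Either $X$ is projective, or the boundary of its Baily--Borel
compactification has codimension at least $2$. In both cases a general linear
section gives a compact curve $C\subset X$ on which the semipositive form
$\omega_1$ is not identically zero. Then
$0<\int_C\omega_1=\int_Cd\theta=0$, a contradiction.
\end{proof}

\section{Cohomological characterization for compact ball quotients}

\begin{theorem}\label{char}
Let $\Gamma\subset\mathrm{PU}(n,1)$ be a cocompact lattice. The following
are equivalent:
\begin{enumerate}
\item[(a)] $\Gamma$ has a Ramanujan ring of unipotent type;
\item[(b)] some torsion-free subgroup of finite index is decomposable.
\end{enumerate}
If $\Gamma$ is arithmetic, they are also equivalent to:
\begin{enumerate}
\item[(c)] some subgroup of finite index has positive first Betti number.
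\end{enumerate}
\end{theorem}

\begin{remark}
Stover and Toledo \cite{ST} use condition (b) to prove that the preimage of
$\Gamma$ in the universal cover of $\mathrm{PU}(n,1)$ is residually finite.
They verify (b) for the lattices of the corollary below, by an argument of
Bergeron. The proof of (a)$\Rightarrow$(b) uses the formality method of
\cite{DGMS}. The use of Hecke translates in (c)$\Rightarrow$(b) goes back to
work of Clozel and of Venkataramana on cup products.
\end{remark}

\begin{proof}
Theorem \ref{exist} gives (b)$\Rightarrow$(a). Since $[\omega]\ne0$, (b)
implies (c).

Assume (a), and pass to a subgroup to which Proposition \ref{theta} applies.
Let $\Theta$ be the span of the translates of $\theta$. For $\psi\in\Theta$
we have $\db\psi=e_0(\psi)\,\omega$, where $e_0\in\Theta^*$ is nonzero and
invariant. The tautological $(1,0)$-form $\Psi$ on $X$, with values in the
unipotent flat bundle $\Theta^*$, thus satisfies $\db\Psi=\omega\,e_0$.
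Complete $e_0$ to a smooth frame $e_0,\dots,e_r$ with
$\db e_l=\sum_{j<l}A_{jl}e_j$.

We can choose the frame so that the $(0,1)$-forms $A_{jl}$ are
antiholomorphic, by induction on $l-j$. Indeed, if this holds for smaller
differences, then $\db A_{jl}=-\sum_{j<i<l}A_{ji}\wedge A_{il}$ is
antiholomorphic and $\db$-exact, hence zero. So $A_{jl}$ is the sum of an
antiholomorphic form and some $\db g$. Replacing $e_l$ by $e_l-ge_j$ removes
$\db g$, and otherwise changes only entries further from the diagonal.

Write $\Psi=\sum\psi_je_j$. Then
\[
\db\psi_j+\sum_{l>j}A_{jl}\wedge\psi_l=
\begin{cases}\omega&\text{if }j=0,\\0&\text{if }j>0.\end{cases}
\]
By descending induction on $j$, the form $\partial\psi_j$ is holomorphic and
$\partial$-exact, hence zero. So $\psi_j=\nu_j+\partial g_j$ with $\nu_j$
holomorphic. The equation for $j=0$ shows that the closed form
$\omega-\sum A_{0l}\wedge\nu_l$ is $\partial$-exact. It is therefore exact,
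which is (b).

Finally, assume that $\Gamma$ is arithmetic and that (c) holds. Let
$\mathcal C$ be the space of harmonic $(1,1)$-forms on $\DD$ which are
invariant under some torsion-free subgroup of finite index, and whose class
on the corresponding quotient is a sum of cup products of classes of degree
one. The commensurator of $\Gamma$ acts on $\mathcal C$. It preserves the
Petersson product $\langle\cdot,\cdot\rangle$ normalized by the volume.

The functional $\alpha\mapsto\langle\alpha,\omega\rangle$ on $\mathcal C$ is
invariant under this action. It is nonzero: by (c), some finite cover
carries a holomorphic $1$-form $\eta\ne0$, and the functional is positive on
the harmonic representative of $i\eta\wedge\bar\eta$. It factors through
averaging over $\Gamma$, which is the orthogonal projection onto the
finite-dimensional space $\mathcal C^\Gamma$. So there is a unique
$\omega'\in\mathcal C$ with
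$\langle\alpha,\omega\rangle=\langle\alpha,\omega'\rangle$ for all
$\alpha\in\mathcal C$, and $\omega'\ne0$. By uniqueness, $\omega'$ is
invariant under the commensurator, which is dense in $G$. Hence $\omega'$ is
a multiple of $\omega$, and (b) follows.
\end{proof}

\begin{corollary}
Every cocompact arithmetic lattice in $\mathrm{PU}(n,1)$ defined by a
Hermitian form over a CM field has a Ramanujan ring. In particular Ramanujan
rings exist in every dimension.
\end{corollary}
\begin{proof}
These lattices satisfy (c) by a theorem of Kazhdan \cite{K}.
\end{proof}

\begin{remark}
Theorem \ref{fuchs}(ii) concerns arbitrary holomorphic functions, whereas
Theorem \ref{nogo} concerns $\Gamma$-finite ones. We do not know whether that
hypothesis can be removed. We also leave open whether a cocompact lattice of
the ball can have a Ramanujan ring without having one of unipotent type.
\end{remark}

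\end{document}
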